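\documentclass[leqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OP}{\mathbb{O}\mathrm{P}(2)}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{\Large\bf Fat bundles over spheres\\ and over the Cayley plane}
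\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Riemannian submersions onto a sphere with totally geodesic fibres and
positive vertizontal curvatures are classified as fibre bundles, for
arbitrary fibres and arbitrary metrics on the base. They are the Hopf
fibrations and their quotients. In particular, the only fat $S^7$-bundle
over $S^8$ is the Hopf bundle, which settles the octonionic counterpart of a
theorem of Derdzi\'nski and Rigas. Moreover, a fat vector bundle of rank $9$
over a $16$-manifold is shown to satisfy the rational characteristic class
relations of a $\Spin(9)$-structure, and the fat bundles over the Cayley
plane are determined up to stable isomorphism.
\end{abstract}

\section{Introduction and Preliminaries}

A Riemannian submersion $\pi\colon M\to B$ with totally geodesic fibres is
called a {\it fat bundle\/} if every plane spanned by a horizontal and a
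vertical vector has positive curvature. The notion is due to Weinstein
\cite{Wei}. It depends only on the horizontal distribution, and it is a
necessary condition for a connection metric to be positively curved. The
Hopf fibrations are fat, and so is the fibration of Wallach's manifold
$F_4/\Spin(8)$ over the Cayley plane $\OP=F_4/\Spin(9)$ (see \cite{Wal}).

The homogeneous fat bundles were studied by B\'erard-Bergery \cite{BB}. Much
less is known without homogeneity; see Ziller's notes \cite{Zil}. Weinstein
showed that certain characteristic numbers of a fat bundle are non-zero, and
conjectured that the only fat $S^3$-bundle over $S^4$ is the Hopf bundle.
Derdzi\'nski and Rigas \cite{DR} proved this in 1981, using properties of
$2$-forms peculiar to dimension four. Florit and Ziller \cite{FZ} later
expressed Weinstein's numbers in terms of Chern and Pontryagin classes. For a
linear $S^7$-bundle over $S^8$ the resulting condition is $p_2\neq0$. It
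excludes the unit tangent bundle, but none of Shimada's exotic $15$-spheres
\cite{Shi}. Whether the Hopf bundle is the only fat $S^7$-bundle over $S^8$
(cf.\ \cite{Zil,FZ}) has, as far as we know, remained open.

In this paper we answer this question affirmatively, and we determine the fat
bundles over all spheres, with no assumption on the fibre (Theorem
\ref{th.1.1}).

Our results in \S3 are related to the work of Castrill\'on L\'opez, Gadea and Mykytyuk
\cite{CGM}. A $\Spin(9)$-structure on a $16$-manifold is given by a bundle
$\nu^9$ locally spanned by nine anticommuting symmetric involutions
$I_0,\dots,I_8$ (Friedrich \cite{Fri}). In \cite{CGM} the $2$-forms
$\omega_{ij}=g(\cdot,I_iI_j\,\cdot)$ are treated as the commuting entries of a
skew-symmetric matrix, and the canonical $8$-form is obtained as the
polynomial
\begin{equation}\label{eq.Omega}
\Omega^8=\sum_{i,j,i',j'}
\omega_{ij}\wedge\omega_{ij'}\wedge\omega_{i'j}\wedge\omega_{i'j'} .
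\end{equation}
On $\OP$ this matrix is, up to a constant, the curvature of $\nu^9$ (see
\cite[\S4]{CGM}, and also Parton and Piccinni \cite{PP}).

The curvature of a fat vector bundle is again a skew-symmetric matrix of
$2$-forms, non-degenerate off the diagonal, but there are no involutions
behind it. What survives of the relation $(I_0I_1)^{-1}(I_0I_2)=I_1I_2$ is
that $\omega_{01}^{-1}\omega_{02}$ has no real eigenvalue. We shall see that
in rank $9$ and dimension $16$ this already forces the invariant polynomials
in the $\omega_{ij}$ to satisfy, in cohomology, the relations of a
$\Spin(9)$-structure. The same observation, combined with the complex
structure defined by $\omega_{01}$ itself, handles dimension $8$.

\medskip

Throughout, manifolds are closed and connected, and the fibre $F$ is connected.
We put $k=\dim F\geqslant1$ and $n=\dim B$. Cohomology has rational
coefficients unless otherwise stated, and a class and its pull-backs are
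denoted by the same letter. We write $P_j=p_j(TB)$, and $\chi=e(TB)$ once $B$
is oriented.

We recall some standard facts (\cite{Wei,Zil,FZ}). Let $\pi$ be fat and $B$
simply connected. By Hermann's theorem \cite{Her}, $M=Q\times_GF$, where $G$
is a compact connected group of isometries of $F$ (the closure of the holonomy
group) and $Q$ is a principal $G$-bundle with a connection. Let $\Theta$ be
its curvature, and fix an invariant scalar product on $\fg$. A vector
$u\in\fg$ is {\it fat\/} if $\langle\Theta,u\rangle$ is non-degenerate on every
horizontal space of $Q$. The set of fat vectors is $\mathrm{Ad}(G)$-invariant.
By O'Neill's formula, the fatness of $\pi$ means that $F=G/H$ is homogeneous
and that all non-zero vectors of $\fh^\perp$ are fat. It follows that $n$ is
even and that $S^{n-1}$ has $k$ independent vector fields. Hence, by Adams'
theorem \cite{Ada},
\begin{equation}\label{eq.Adams}
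k\leqslant\rho(n)-1,
\end{equation}
where $\rho(2^{4a+b}c)=8a+2^b$ for $c$ odd and $0\leqslant b\leqslant3$.

A Euclidean vector bundle $E$ with a metric connection is {\it fat\/} if its
sphere bundle $S(E)$, or equivalently its projective bundle $\mathbb P(E)$, is
fat. This means that the $2$-form
\[
\omega_{u\wedge v}=\langle R^E(\cdot,\cdot)u,v\rangle
\]
is non-degenerate whenever $u,v\in E_p$ are linearly independent. For
instance, $\nu^9\to\OP$ is fat.

Our main result is

\begin{theorem}\label{th.1.1}
Let $M\to S^n$ be a fat bundle, the metric on $S^n$ being arbitrary. Then, up
to a fibre-preserving diffeomorphism, it is one of the following quotients of
a Hopf fibration:
\begin{itemize}
\item[\rm(1)] $S^3/\Z_m\to S^2$, with $m\geqslant1$;
\item[\rm(2)] $S^7/\Gamma\to S^4$, with $\Gamma$ a proper closed subgroup of
$\Sp(1)$;
\item[\rm(3)] $S^{15}\to S^8$ or $\R\mathrm P(15)\to S^8$.
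\end{itemize}
\end{theorem}

All these bundles are fat for their standard metrics. For the Cayley plane we
obtain

\begin{theorem}\label{th.1.2}
Let $M\to\OP$ be a fat bundle, the metric on $\OP$ being arbitrary. Then $M$
is $S(E)$ or $\mathbb P(E)$, where $E$ is a vector bundle of rank $9$ which is
stably isomorphic to $\nu^9$.
\end{theorem}

The paper is arranged as follows. In \S2 we derive relations among
characteristic classes from the curvature $2$-forms, and then prove Theorem
\ref{th.1.1} and some corollaries. In \S3 we compare fat bundles of rank $9$
over arbitrary $16$-manifolds with $\Spin(9)$-structures. Theorem \ref{th.1.2}
is proved in \S4. An elementary computation is deferred to Appendix A.

\section{Fat bundles over spheres in terms of the curvature $2$-forms}

We shall put complex structures on suitable pull-backs of $TB$ and compare
their Chern classes with the Pontryagin classes of $B$. This comparison is the
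classical one which shows that $S^{4l}$ is not almost complex.

\subsection{Pencils of non-degenerate $2$-forms}

Let $Y\to B$ be a fibre bundle with $Y$ compact and connected, and let $T$ be
the pull-back of $TB$. By a {\it pencil on\/} $Y$ we mean an oriented
Euclidean plane bundle $L\to Y$ with a linear bundle map $L\to\Lambda^2T^*$
taking non-zero vectors to non-degenerate forms. We also regard $L$ as a
complex line bundle, and we put $x=e(L)$.

\begin{lemma}\label{le.pencil}
Given a pencil on $Y$, there is a complex vector bundle $T'$, with underlying
real bundle $T$, such that $T'\cong\overline{T'}\otimes L$.
\end{lemma}

\begin{proof}
Let $v_1,v_2$ be a positive orthonormal basis of a fibre of $L$, and let
$\omega_1,\omega_2$ be the corresponding forms. Define $A$ by
$\omega_2(X,X')=\omega_1(AX,X')$. As $\omega_2-\lambda\omega_1$ is
non-degenerate for all $\lambda\in\R$, the operator $A$ has no real
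eigenvalue. So $T_\C=T^+\oplus T^-$, where $T^+$ (resp.\ $T^-$) is the sum of
the generalized eigenspaces for the eigenvalues in the upper (resp.\ lower)
half-plane. A rotation of the basis replaces $A$ by
\[
(\cos\varphi+\sin\varphi\,A)^{-1}(-\sin\varphi+\cos\varphi\,A),
\]
and this M\"obius transformation preserves both half-planes. Hence $T^+$ and
$T^-=\overline{T^+}$ are well-defined subbundles.

Since $\omega_2$ is skew-symmetric, $\omega_1(AX,X')=\omega_1(X,AX')$. Thus
$T^+$ and $T^-$ are $\omega_1$-orthogonal, and $\omega_1$ is non-degenerate on
$T^+$. So is
$\omega_1-i\omega_2=\omega_1((1-iA)\,\cdot,\cdot)$, because $-i$ is not an
eigenvalue of $A$ on $T^+$. The vectors $v_1-iv_2$ span a line subbundle of
$L\otimes_\R\C$ isomorphic to $L$. Therefore
$L\otimes T^+\cong(T^+)^*\cong T^-$. We take $T'=T^-$, which is identified
with $T$ by taking real parts.
\end{proof}

Suppose that $B$ is orientable and that $m=n/2$ is even. Orient $B$ so that
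the pulled-back orientation is that of $T'$. By Lemma \ref{le.pencil}, the
polynomial $C(t)=\sum_ic_i(T')\,t^{m-i}$ satisfies
\begin{equation}\label{eq.C}
C(-t-x)=C(t),\quad C(0)=\chi,\quad
C(t)C(-t)=\sum_j(-1)^jP_j\,t^{2m-2j}.
\end{equation}
The following consequences are purely algebraic. They are proved in Appendix
A.

\begin{lemma}\label{le.alg}
Let $C$ be a monic polynomial of degree $m$ over a commutative $\Q$-algebra,
and let $x,\chi,P_j$ be elements satisfying \eqref{eq.C}. Then
\begin{align}
x^2&=P_1+2\chi &&\text{if } m=2,\label{eq.m2}\\
4P_2&=P_1^2+8\chi &&\text{if } m=4.\label{eq.m4}
\end{align}
If $m=8$, put $\alpha=-\frac12P_1$, $\beta=\frac12(P_2-\alpha^2)$ and
$\gamma=-\frac12P_3-\alpha\beta$. Then
\begin{multline}\label{eq.m8}
8x^8+8\alpha x^6+(6\alpha^2-16\beta)x^4+(8\gamma+\alpha^3-4\alpha\beta)x^2\\
+\beta^2+2\alpha\gamma+2\chi-P_4=0,
\end{multline}
and, for a universal polynomial $\Psi$,
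\begin{equation}\label{eq.m8b}
(16x^2-P_1)\chi+P_5=\Psi(x^2,P_1,P_2,P_3).
\end{equation}
\end{lemma}

For fat bundles of rank $3$ over $4$-manifolds, \eqref{eq.m2} is well known
(cf.\ \cite{DR}). We shall use two kinds of pencils.

{\it The pencil of a root.} Let $Q$ be a principal $G$-bundle with connection
and $\mathbb T\subset G$ a maximal torus. Suppose that the non-zero vectors of
a real root plane $\mathfrak m\subset\fg$ are fat. Then
$u\mapsto\langle\Theta,u\rangle$ defines a pencil
$L=Q\times_{\mathbb T}\mathfrak m$ on $Y=Q/\mathbb T$, and $x$ is the
corresponding root. By Borel's description of flag bundles (cf.\ \cite{BH}),
\begin{equation}\label{eq.Borel}
H^*(Q/\mathbb T)=H^*(B)\otimes_{H^*(BG)}H^*(B\mathbb T),
\end{equation}
and this is a free $H^*(B)$-module containing $H^*(B)$.

{\it The pencil of a fat vector bundle.} Let $E$ be an oriented fat vector
bundle of rank $r\geqslant5$. Let $Y(E)$ be the space of pairs $(u,L)$, where
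$u\in S(E)$ and $L$ is an oriented plane in $u^\perp$. Then
$v\mapsto\omega_{u\wedge v}$, $v\in L$, is a pencil on $Y(E)$.

For any Euclidean vector bundle $W$ we denote by $Z(W)$ its bundle of oriented
$2$-planes.

\begin{lemma}\label{le.flag}
Let $l=\lfloor(r-1)/2\rfloor$, and suppose that $r$ is odd or that $e(E)=0$.
Then $1,x,\dots,x^{2l-1}\in H^*(Y(E))$ are linearly independent over $H^*(B)$,
and
\[
x^{2l}-p_1(E)x^{2l-2}+\dots+(-1)^lp_l(E)=0.
\]
\end{lemma}

\begin{proof}
Let $W$ be oriented of rank $2l+1$. The fibre of $Z(W)$ is a complex quadric
of dimension $2l-1$, with cohomology $\Q[x]/(x^{2l})$. By the Leray--Hirsch
theorem, $1,\dots,x^{2l-1}$ is a basis of $H^*(Z(W))$ over the cohomology of
the base. Since $p(L^\perp)=p(W)/(1+x^2)$ and $p_l(L^\perp)=0$, the stated
relation holds for $W$.

If $r$ is odd, take $W=E$. Then $Y(E)\to Z(E)$ is an oriented bundle of
even-dimensional spheres, so it is injective on cohomology. If $r$ is even,
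take $W=u^\perp$ over $S(E)$. Then $Y(E)=Z(W)$ and $p(W)=p(E)$, and
$H^*(B)\to H^*(S(E))$ is injective because $e(E)=0$.
\end{proof}

\subsection{Fat vector bundles of rank $8$ over $8$-manifolds}

Lemma \ref{le.flag} does not apply when $e(E)\neq0$. In that case we use the
complex structure defined by a single curvature form.

\begin{proposition}\label{pr.rank8}
Let $E$ be an orientable fat vector bundle of rank $8$ over an orientable
$8$-manifold $B$. Put $p_j=p_j(E)$ and $e=e(E)$. For suitable orientations of
$B$ and $E$, one of the following holds:
\begin{itemize}
\item[\rm(a)] $p_1=P_1$, \ $16e=P_1^2-4P_2+8\chi$ \ and \
$4p_2=P_1^2+8e-16\chi$;
\item[\rm(b)] $4P_2=P_1^2+8\chi$ \ and \ $4p_2=p_1^2+8e$.
\end{itemize}
\end{proposition}

\begin{proof}
On $Z=Z(E)$ we have $E=L\oplus L^\perp$. Put $x=e(L)$ and $y=e(L^\perp)$. The
fibre of $Z$ is the complex quadric of dimension $6$, so
$1,x,\dots,x^6,y$ is a basis of $H^*(Z)$ over $H^*(B)$. As
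$y^2=p_3(L^\perp)$, we have
\begin{equation}\label{eq.xy}
xy=e,\qquad y^2=-x^6+p_1x^4-p_2x^2 .
\end{equation}

For an oriented plane with positive orthonormal basis $u,v$, write
$\omega_{u\wedge v}=g(A_{u\wedge v}\,\cdot,\cdot)$. The orthogonal factor
$J=A(-A^2)^{-1/2}$ of $A=A_{u\wedge v}$ is a complex structure on the
pull-back of $TB$ to $Z$. Let $c_i$ be its Chern classes, and orient $B$ so
that $c_4=\chi$. Reversing the orientation of the planes is an involution of
$Z$ over $B$ which changes the signs of $J$, $x$ and $y$. It therefore changes
the signs of $c_1$ and $c_3$, and so
\[
c_1=ax,\qquad c_3=a'x^3+by+\theta x,\qquad
a,a',b\in\Q,\quad\theta\in H^4(B).
\]

{\it The coefficient $b$ equals $\pm1$.} Fix unit vectors $u\in E_p$ and
$X\in T_pB$, and embed $S^6=S(u^\perp)$ in $Z$ by $v\mapsto u\wedge v$. On this
sphere $x=0$ and $L^\perp=TS^6$, so $c_3[S^6]=\pm2b$. Define
$f\colon S^6\to S(X^\perp)$ by $f(v)=J_{u\wedge v}X$. By fatness,
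$v\mapsto A_{u\wedge v}X$ is an injective linear map $u^\perp\to X^\perp$.
Both spaces have dimension $7$, so it is an isomorphism. Since
\[
g(JX,AX)=g(X,(-A^2)^{1/2}X)>0,
\]
the map $f$ is homotopic to the normalization of this isomorphism, and has
degree $\pm1$. Now the complex bundle $(T_pB,J)$ over $S^6$ is the sum of the
trivial line spanned by $X$ and of its orthogonal complement. As a real
bundle, the complement is $f^*TS^6$. Hence $c_3[S^6]=\pm2$, and $b=\pm1$.

{\it The relations.} The Pontryagin classes of $TB$ are given by
\[
c_1^2-2c_2=P_1,\qquad c_2^2-2c_1c_3+2\chi=P_2,\qquad c_3^2-2c_2\chi=0 .
\]
The first equation gives $c_2=\frac12(a^2x^2-P_1)$. We substitute this in the
other two and use \eqref{eq.xy}. The coefficients of $x^4$, $x^2$ and $1$ in
the second equation give
\begin{equation}\label{eq.deg8}
a^4=8aa',\qquad a^2P_1+4a\theta=0,\qquad \tfrac14P_1^2-2abe+2\chi=P_2 .
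\end{equation}
The coefficients of $x^6$, $x^4$ and $x^2$ in the third give
\begin{equation}\label{eq.deg12}
a'^2=b^2,\qquad b^2p_1+2a'\theta=0,\qquad
b^2p_2=\theta^2+2a'be-a^2\chi .
\end{equation}
Reversing the orientation of $E$ changes the signs of $y$, $e$ and $b$, so we
may assume that $a'=b=\pm1$. Then $a=2b$ or $a=0$, and \eqref{eq.deg12}
becomes
\[
\theta=-\tfrac12bp_1,\qquad 4p_2=p_1^2+8e-4a^2\chi .
\]
Together with \eqref{eq.deg8}, this gives (a) if $a=2b$, and (b) if $a=0$.
\end{proof}

\begin{corollary}\label{co.S8}
If $E\to S^8$ is a fat vector bundle of rank $8$, then $e(E)[S^8]=\pm1$ and
$p_2(E)[S^8]=\pm6$, and $S(E)$ is the Hopf bundle.
\end{corollary}

\begin{proof}
Here $P_1=P_2=0$ and $\chi[S^8]=2$. So (b) fails, and (a) gives $e=\chi/2$ and
$p_2=-3\chi$. The oriented bundles of rank $8$ over $S^8$ are classified by
$(h,j)\in\Z^2=\pi_7(\mathrm{SO}(8))$, with Euler number $h+j$ and Pontryagin
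number $\pm6(h-j)$ (see \cite{Shi}). Thus $(h,j)$ is $(\pm1,0)$ or $(0,\pm1)$.
These four bundles are obtained from the octonionic Hopf bundle by changing
the orientations of the fibre and of the base.
\end{proof}

\subsection{Proof of Theorem \ref{th.1.1}}

If $n=2$, then $k=1$ by \eqref{eq.Adams}. So $M$ is a circle bundle with
nowhere vanishing curvature. Its Euler number is non-zero, and we obtain (1).

We now let $B$ be either $S^n$ with $n\geqslant4$, or $\OP$, since the next
reduction is needed again in \S4. As $B$ is $3$-connected, $Q$ lifts, with its
connection, to the universal cover $\widetilde G$ of $G$. This group is the
product of a vector group and of compact simple groups. For a simple factor
$G_1$, we denote by $Q_1$ the induced $G_1$-bundle. Its curvature is the
$\fg_1$-component of $\Theta$.

A closed $k$-manifold, $k\geqslant2$, whose isometry group has dimension at
least $k(k+1)/2$ is a round sphere or real projective space
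\cite[Ch.\ II, Th.\ 3.1]{Kob}. If $G$ has such a dimension, then
$\widetilde G$ acts linearly on the sphere covering $F$. Hence:
\begin{equation}\label{eq.max}
\parbox{0.82\textwidth}{if $k\geqslant2$ and $\dim G\geqslant k(k+1)/2$, then
$M$ is $S(E)$ or $\mathbb P(E)$ for a fat vector bundle $E$ of rank $k+1$.}
\end{equation}

\begin{lemma}\label{le.red}
One has $n\in\{4,8,16\}$, and $\widetilde G$ has a simple factor $G_1$ with the
following properties. If $n=4$, then $G_1=\Sp(1)$. If $B=S^{16}$, then
$G_1=\Spin(9)$. If $n\geqslant8$, then one of the following holds:
\begin{itemize}
\item[\rm(i)] a fat vector bundle $E$ of rank $r$, $5\leqslant r\leqslant9$,
is associated with $Q_1$, where either $G_1=\Spin(r)$, or $r=8$ and
$G_1=\Spin(7)$ acts by its spin representation;
\item[\rm(ii)] $G_1$ is $\SU(4)$, $\SU(5)$ or $\Sp(3)$, and the non-zero
vectors in the plane of the root $x_1-x_2$ are fat for $Q_1$. Here the $x_i$
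are the standard coordinates of the diagonal torus.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with Weinstein's argument \cite{Wei}. If $u$ is fat, the forms
$\langle\Theta,\mathrm{Ad}_gu\rangle^{n/2}$, $g\in G$, are horizontal volume
forms of the same sign. Their average is the Chern--Weil form of an invariant
polynomial, and it represents a non-zero class of $H^n(B;\R)$. The invariant
polynomials are generated by the linear forms on the centre and by the basic
invariants of the simple ideals. Since $H^2(B)=0$, some simple ideal $\fg_1$
has a basic invariant of degree $d$ with $H^{2d}(B)\neq0$. Thus $d=n/2$ if
$B=S^n$, and $d\in\{4,8\}$ if $B=\OP$.

The largest degree $d_{\max}$ of a basic invariant and the least codimension
$\delta$ of a proper subalgebra (cf.\ \cite{Man}) are as follows, where
$r=3$ or $r\geqslant5$, and $q\geqslant3$:
\[
\begin{array}{c|cccccccc}
\fg_1&\fso(r)&\fsu(r)&\fsp(q)&\fg_2&\mathfrak f_4&\mathfrak e_6&
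\mathfrak e_7&\mathfrak e_8\\ \hline
d_{\max}&2\lfloor(r-1)/2\rfloor&r&2q&6&12&12&18&30\\
\delta&r-1&2r-2&4q-4&6&16&26&54&112
\end{array}
\]
As $G$ acts effectively, $\fh\cap\fg_1\neq\fg_1$. Hence
\[
d\leqslant d_{\max}\leqslant\delta\leqslant k\leqslant\rho(n)-1 .
\]
For $B=S^n$ this gives $n/2<\rho(n)$, that is, $n\in\{4,8,16\}$. It also gives
$\fg_1=\fso(3)$ for $S^4$ and $\fg_1=\fso(9)$ for $S^{16}$.

Let $n\geqslant8$. Then $d\in\{4,8\}$ and $k\leqslant8$. Since the degrees of
$\fg_2$ are $2$ and $6$, the ideal $\fg_1$ is one of
\[
\fso(5),\ \dots,\ \fso(9),\quad\fsu(5),\quad\fsp(3).
\]
Let $\fk$ be the projection of $\fh$ to $\fg_1$. It has codimension at most
$8$. If $\fk$ were equal to $\fg_1$, then $\fh\cap\fg_1$ would be a proper
ideal of $\fg_1$, hence zero, and we would have
$k\geqslant\dim\fg_1\geqslant10$. So $\fk$ is proper. The non-zero vectors of
$\fg_1$ orthogonal to $\fk$ lie in $\fh^\perp$, and so they are fat for $Q_1$.

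If $\fg_1$ is $\fsu(5)$ or $\fsp(3)$, then $\fk$ has the least possible
codimension $8$. It is the stabilizer of a complex or quaternionic line, and
(ii) holds.

Let $\fg_1=\fso(r)$. Suppose that $\fk u\neq u^\perp$ for some unit vector
$u\in\R^r$, and choose a unit vector $v$ orthogonal to $u$ and to $\fk u$. Then
$u\wedge v$ is orthogonal to $\fk$, hence fat. So are all its conjugates, and
the vector bundle associated with $\R^r$ is fat.

Otherwise $\fk$ is transitive on $S^{r-1}$. By the classification of
transitive actions on spheres (see \cite[7.13]{Bes}), the proper transitive
subalgebras of codimension at most $8$, for $5\leqslant r\leqslant9$, are
\[
\fsu(3),\ \fu(3)\subset\fso(6),\qquad\fg_2\subset\fso(7),\qquad
\mathfrak{spin}(7)\subset\fso(8).
\]
The first two stabilize a line of $\C^4$ under $\fso(6)\cong\fsu(4)$, and
(ii) holds. Each of the last two is the stabilizer of a unit vector in an
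$8$-dimensional spin representation, on whose unit sphere $G_1$ is transitive.
The associated bundle of rank $8$ is then fat, and (i) holds.
\end{proof}

We now examine the three remaining spheres.

\medskip

{\it The base $S^4$.} Here $k\leqslant3$. The isotropy representation embeds
$\fh$ in $\fso(k)$, so $\dim\fh\in\{0,1,3\}$. If $\dim\fh=3$, then $k=3$ and
$\dim G=6$. By \eqref{eq.max}, $M$ is $S(E)$ or $\mathbb P(E)$, with $E$ fat of
rank $4$. The theorem of Derdzi\'nski and Rigas \cite{DR} states that $S(E)$ is
then the Hopf bundle, and we obtain (2).

Let $\dim\fh\leqslant1$. Then $\fg_1\cap\fh^\perp\neq0$, so every non-zero
vector of $\fg_1=\fsp(1)$ is fat. Applying \eqref{eq.m2} to the pencil of the
root of $\Sp(1)$, we get $-4c_2(Q_1)=x^2=2\chi$. Hence $c_2(Q_1)[S^4]=\pm1$,
and $Q_1$ is the Hopf bundle $S^7\to S^4$.

As $\dim\fg\leqslant4$, either $\fg=\fg_1$ or $\fg=\fg_1\oplus\R$. In the
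second case $\fh\not\subset\fg_1$, since otherwise a central vector would be
fat and $S^4$ would be symplectic. So in both cases $G_1$ is transitive on $F$,
say $F=\Sp(1)/\Gamma$. Since $\widetilde G/G_1$ is contractible, the structure
group reduces topologically to $G_1$, and $M\cong Q_1/\Gamma$. We again obtain
(2).

\medskip

{\it The base $S^8$.} Suppose that case (ii) of Lemma \ref{le.red} holds, or
case (i) with $r\leqslant7$. By \eqref{eq.Borel} or by Lemma \ref{le.flag},
there is a pencil on a space $Y$ for which $H^*(S^8)\to H^*(Y)$ is injective
(for $r=6$ note that $e(E)\in H^6(S^8)=0$). Then \eqref{eq.m4} gives $\chi=0$,
which is false. Since $r\leqslant8$ by \eqref{eq.Adams}, case (i) holds with
$r=8$.

In its spin representation, $\Spin(7)$ has a maximal torus contained in
$\SU(4)$. Therefore $4p_2=p_1^2\pm8e$ for every bundle associated with this
representation. This contradicts Corollary \ref{co.S8}, so $G_1=\Spin(8)$ and
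$k=7$. Now \eqref{eq.max} and Corollary \ref{co.S8} give (3).

\medskip

{\it The base $S^{16}$.} By Lemma \ref{le.red} there is a fat vector bundle
$E$ of rank $9$. On $Y(E)$ we have $x^8=-p_4(E)$ by Lemma \ref{le.flag}, and
$8x^8+2\chi=0$ by \eqref{eq.m8}. Hence $4p_4(E)[S^{16}]=2$. This is impossible,
since $p_4(E)$ is an integral class. The proof of Theorem \ref{th.1.1} is
complete.

\subsection{Some Corollaries to Theorem \ref{th.1.1}}

A proper closed subgroup of $\Sp(1)$ is finite, a circle, or the normalizer of
a circle. We thus obtain

\begin{corollary}
Let $M$ have positive sectional curvature and admit a Riemannian submersion
onto a sphere, with totally geodesic fibres of positive dimension. Then the
universal cover of $M$ is diffeomorphic to $S^3$, $\C\mathrm P(3)$, $S^7$ or
$S^{15}$. In particular, $M$ is not an exotic sphere.
\end{corollary}

The fibres of a connection metric are totally geodesic. Hence we also have

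\begin{corollary}
Among the $S^7$-bundles over $S^8$, only the Hopf bundle admits a connection
metric of positive sectional curvature, whatever the metrics on the base and
on the fibre.
\end{corollary}

\section{Fat bundles of rank $9$ and $\Spin(9)$-structures}

For a $\Spin(9)$-structure, $TB$ is the spinor bundle of $\nu^9$, and this
determines its characteristic classes (cf.\ \cite{Fri}). We now show that the
same formulas follow from fatness alone.

\begin{theorem}\label{th.3.1}
Let $E$ be an oriented fat vector bundle of rank $9$ over an orientable
$16$-manifold $B$, and write formally $p(E)=\prod_{i=1}^4(1+x_i^2)$. Then, for
one of the orientations of $B$,
\[
p(TB)=\prod_\mu(1+\mu^2),\qquad e(TB)=\prod_\mu\mu,
\]
where $\mu$ runs over the eight weights $\frac12(x_1\pm x_2\pm x_3\pm x_4)$.
\end{theorem}

\begin{proof}
Pass to the flag bundle of $E$, on which
$E=\R u\oplus L_1\oplus\dots\oplus L_4$ and $x_i=e(L_i)$. It carries the pencil
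$v\mapsto\omega_{u\wedge v}$, $v\in L_1$, for which $x=x_1$. Its cohomology
contains $H^*(Z(E))$, so $1,x,\dots,x^7$ are linearly independent over
$H^*(B)$.

The polynomial $D(t)=\prod_\mu(t+\mu)$ satisfies $D(-t-x)=D(t)$. Define $\chi'$
and $P_j'$ from $D$ as in \eqref{eq.C}. They are the Euler and Pontryagin
classes of the spin representation. They are therefore invariant under the
Weyl group, and belong to $H^*(B)$. Lemma \ref{le.alg} applies to both $C$ and
$D$.

Subtract the two identities \eqref{eq.m8}. The terms $8x^8$ cancel, so the
coefficients of $x^6$, $x^4$, $x^2$ and $1$ in the difference vanish. This
gives successively
\[
P_1=P_1',\qquad P_2=P_2',\qquad P_3=P_3',\qquad 2\chi-P_4=2\chi'-P_4'.
\]
As $H^{20}(B)=0$, subtracting the two identities \eqref{eq.m8b} now gives
$16x^2(\chi-\chi')=0$. Hence $\chi=\chi'$, and then $P_4=P_4'$.
\end{proof}

In particular, the class of the form \eqref{eq.Omega} depends only on $B$.

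\begin{corollary}\label{co.Omega}
Let $E$ be as in Theorem \ref{th.3.1}, and let $\omega_{ij}$ be its curvature
forms in a local orthonormal frame. Then \eqref{eq.Omega} defines a closed
$8$-form on $B$, whose de Rham class is $4\pi^4(16P_2-5P_1^2)$.
\end{corollary}

\begin{proof}
The form is the trace of the fourth power of the matrix $(\omega_{ij})$. So it
represents $2(2\pi)^4\sum_ix_i^4=32\pi^4\bigl(p_1(E)^2-2p_2(E)\bigr)$.
Comparing \eqref{eq.m8} with Lemma \ref{le.flag}, we find
$p_1(E)=\frac12P_1$ and $p_2(E)=\frac7{16}P_1^2-P_2$.
\end{proof}

\begin{remark}
The constants can be checked against \cite{CGM}. For the metric of $\OP$ with
curvature in $[1,4]$, the curvature forms of $\nu^9$ are
$\pm2g(\cdot,I_iI_j\,\cdot)$, and a projective line has volume $\pi^4/840$.
By \cite[\S2.2]{CGM}, the canonical $8$-form takes the value $-14\cdot1440$ on
an orthonormal basis of an octonionic line. So the form of Corollary
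\ref{co.Omega} has period $\pm2^4\cdot14\cdot1440\,\pi^4/840=\pm384\pi^4$. This
agrees with the period $\pm6$ of $P_2$.
\end{remark}

\section{Fat bundles over the Cayley plane}

In this section $B=\OP=S^8\cup e^{16}$. By Borel and Hirzebruch
\cite[\S19]{BH}, we have $H^*(B;\Z)=\Z[s]/(s^3)$, where $\deg s=8$, and
\[
p(TB)=1+6s+39s^2,\qquad\chi=\pm3s^2 .
\]
So, for any pencil, \eqref{eq.m8} reads
\begin{equation}\label{eq.Cayley}
x^8-6sx^4-cs^2=0,\qquad c\in\{3,\tfrac92\}.
\end{equation}
For both values of $c$, the polynomial $X^2-6X-c$ has no rational root.

This relation says nothing about a bundle of rank $8$ with non-zero Euler
class, since $s$ then vanishes on $Y(E)$. We treat rank $8$ by means of
complex $K$-theory. The second half of the next proof adapts the standard
computation of the $K$-theory of real projective bundles (cf.\ Karoubi
\cite{Kar}).

\begin{proposition}\label{pr.no8}
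There is no fat vector bundle of rank $8$ over $\OP$.
\end{proposition}

\begin{proof}
For a real vector bundle $W$ over $B$, write $p_2(W)=6js$ and $p_4(W)=qs^2$,
with $j=j(W)$. Then
\[
\ch(W_\C)=\operatorname{rank}W-js+\frac{36j^2-2q}{10080}\,s^2 .
\]
By Bott's integrality theorem on $S^8$, the number $j$ is an integer. For
$\tau=TB_\C$ we get $\ch\tau=16-s-s^2/240$. The reduced class of $W_\C-j\tau$
vanishes on $S^8$, so it comes from $S^{16}$, and its Chern character is
integral. Hence $q\equiv18j^2+21j\pmod{5040}$, and in particular
$q\equiv2j^2+j\pmod4$. If $W$ has rank $8$, then $p_4(W)=e(W)^2$, so $q$ is a
square. It follows that $j(W)\equiv0$ or $3\pmod4$.

Let $E$ have rank $8$. It is spin, and its half-spinor bundles $\Delta^\pm$ are
real of rank $8$. The Chern character of their complexified sum is
$16\prod_i\cosh(x_i/2)$. As $\sum_ix_i^2=0$, its component in $H^8(B)$ is
$-\frac1{12}\sum_ix_i^4$, which is opposite to that of $\ch(E_\C)$. Thus
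\[
j(E)+j(\Delta^+)+j(\Delta^-)=0 .
\]
Each term is $0$ or $3$ modulo $4$, so all three are divisible by $4$. From now
on $\Delta^\pm$ denote the complexified bundles. We have shown that their
restrictions to $S^8$ lie in $2K(S^8)$, whereas the restriction of $\tau$ does
not. Hence
\begin{equation}\label{eq.ideal}
\tau\notin\Delta^+K(B)+\Delta^-K(B).
\end{equation}

Suppose now that $E$ is fat. Put $N=S(E)$, and let $E_N$ be the pull-back of
$E$ to $N$. For $u\in N$ and $v$ in the same fibre of $E$, consider the
endomorphism
\[
\sigma_u(v)=\langle u,v\rangle\,\mathrm I+A_{u\wedge v}
\]
of the tangent space of $B$, where
$\omega_{u\wedge v}=g(A_{u\wedge v}\,\cdot,\cdot)$. It is linear in $v$. It is
invertible for $v\neq0$: by the skew-symmetry of $A_{u\wedge v}$ if
$\langle u,v\rangle\neq0$, and by fatness otherwise.

Let $\Z_2$ act trivially on $N$ and by $-1$ on $E_N$, and let $\lambda$ be its
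sign character. Then $\sigma$ is an equivariant isomorphism
$\tau\cong\lambda\tau$ over $S(E_N)$. So the element $(1-\lambda)\tau$ of
$K_{\Z_2}(N)=K(N)\oplus\lambda K(N)$ restricts to zero on $S(E_N)$.

The element $-1\in\mathrm{SO}(8)$ lifts to a central involution of $\Spin(8)$,
which acts by $\pm1$ on $\Delta^\pm$. By the equivariant Thom isomorphism for
spin bundles \cite{Ati}, the kernel of $K_{\Z_2}(N)\to K_{\Z_2}(S(E_N))$ is
therefore the ideal generated by $\Delta^+-\lambda\Delta^-$. Thus
\[
(1-\lambda)\tau=(a+\lambda b)(\Delta^+-\lambda\Delta^-)
\]
for some $a,b\in K(N)$, and so $\tau=a\Delta^+-b\Delta^-$ in $K(N)$. Finally,
since $K^1(B)=0$, the Gysin sequence gives
$K(N)=K(B)/(\Delta^+-\Delta^-)$. This contradicts \eqref{eq.ideal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.1.2}]
We first exclude case (ii) of Lemma \ref{le.red}. Let $f_i$ be the basic
invariants of $G_1$, that is, the elementary symmetric functions of the $x_i$,
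or of the $x_i^2$ for $\Sp(3)$. Their degrees are at most $6$. So the one of
degree $4$ has characteristic class $\kappa s$, with $\kappa\in\Q$, and the
others have class zero. By \eqref{eq.Borel}, $H^*(Q_1/\mathbb T)$ is the
quotient of $H^*(B\mathbb T)[s]$ by these relations and by $s^3=0$.

The identity \eqref{eq.Cayley}, with $x=x_1-x_2$, has cohomological degree
$16$, whereas $s^3$ has degree $24$. It is therefore a consequence of the
relations on the $f_i$ alone. Choose $\zeta\in\C$ with $\zeta^4=-\kappa$. These
relations are satisfied by $s=1$ and
\[
(x_i)=(\zeta,-\zeta,i\zeta,-i\zeta),\qquad
(\zeta,-\zeta,i\zeta,-i\zeta,0),\qquad(\zeta,0,i\zeta),
\]
for $\SU(4)$, $\SU(5)$ and $\Sp(3)$ respectively. In each case $(x_1-x_2)^4$
would be a rational root of $X^2-6X-c$, which is impossible.

So case (i) holds, and $r\neq8$ by Proposition \ref{pr.no8}. Lemma
\ref{le.flag} applies to the other ranks, since $H^6(B)=0$. Note that
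$p_1(E)=p_3(E)=0$, and write $p_2(E)=\kappa s$.

If $r=5$ or $6$, then $x^4=-\kappa s$. By \eqref{eq.Cayley}, $-\kappa$ is then
a rational root of $X^2-6X-c$, which is impossible. If $r=7$, then
$x^8=-\kappa sx^4$. As $1$ and $x^4$ are independent over $H^*(B)$, equation
\eqref{eq.Cayley} gives $cs^2=0$, which is false.

Hence $r=9$, so that $G_1=\Spin(9)$ and $k=8$. By \eqref{eq.max}, $M$ is $S(E)$
or $\mathbb P(E)$ for a fat vector bundle $E$ of rank $9$. For this bundle
$x^8+p_2(E)x^4+p_4(E)=0$. Comparison with \eqref{eq.Cayley} gives
$p_2(E)=-6s$ and $p_4(E)=-cs^2$. Since $p_4(E)$ is integral, we obtain
\[
p(E)=1-6s-3s^2 .
\]
The same computation applies to the fat bundle $\nu^9$. The cell structure of
$B$ shows that $\widetilde{KO}(B)\cong\Z^2$. This group has no torsion, so its
elements are determined by their Pontryagin classes. Therefore $E$ and $\nu^9$
are stably isomorphic.
\end{proof}

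\begin{corollary}
The universal cover of the total space of a fat bundle over $\OP$ has the
integral cohomology ring of $F_4/\Spin(8)$.
\end{corollary}

\begin{proof}
The universal cover is $S(E)$. Its integral cohomology is free over
$H^*(B;\Z)$ on $1$ and a class $z$ of degree $8$. The vertical bundle has Euler
class $2z+ms$ for some $m\in\Z$, and the square of this class is
$p_4(E)=-3s^2$. So $m$ is odd, and by changing $z$ we may assume $m=1$. The
ring is then $\Z[s,z]/(s^3,z^2+sz+s^2)$. This holds in particular for
$S(\nu^9)=F_4/\Spin(8)$.
\end{proof}

\begin{remark}
Theorem \ref{th.1.2} determines the fibre and the stable class of $E$, but not
the isomorphism class of $E$. The restrictions of $E$ and $\nu^9$ to $S^8$ are
isomorphic, and the two bundles differ on the top cell by a torsion element of
$\pi_{15}(\mathrm{SO}(9))$. We have not decided whether any of these finitely
many modifications gives a fat bundle not isomorphic to $\nu^9$.
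\end{remark}

\section*{Appendix A}

We prove Lemma \ref{le.alg}. Put $l=m/2$, $w=t^2$, $\xi=x^2$ and
$v_\pm=t^2\pm tx$. By the first equation in \eqref{eq.C}, $C$ is even in
$t+x/2$, so it is a polynomial in $v_+$:
\[
C(t)=\sum_{i=0}^lg_iv_+^{\,l-i},\qquad g_0=1,\quad g_l=\chi .
\]
With $U=v_+v_-=w(w-\xi)$ and $S_j=v_+^j+v_-^j$, we have
\[
C(t)C(-t)=\sum_ig_i^2\,U^{l-i}+\sum_{i<j}g_ig_j\,U^{l-j}S_{j-i},
\]
where
\begin{gather*}
S_1=2w,\qquad S_2=2w(w+\xi),\qquad S_3=2w^2(w+3\xi),\\
S_4=2w^2(w^2+6w\xi+\xi^2).
\end{gather*}

For $l=1$, the coefficient of $w$ gives $-P_1=2\chi-\xi$, which is
\eqref{eq.m2}. For $l=2$, the coefficients of $w^3$ and $w^2$ give
$-P_1=2(g_1-\xi)$ and $P_2=(g_1-\xi)^2+2\chi$, and \eqref{eq.m4} follows.

For $l=4$, the coefficients of $w^7,\dots,w^4$ give
\begin{align*}
-P_1&=2g_1-4\xi,\\
P_2&=2g_2+g_1^2-6g_1\xi+6\xi^2,\\
-P_3&=2g_3+2g_1g_2-2g_2\xi-3g_1^2\xi+6g_1\xi^2-4\xi^3,\\
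P_4&=2\chi+(\xi^4-2g_1\xi^3+3g_1^2\xi^2)
+g_2(g_2-4g_1\xi-2\xi^2)+g_3(2g_1+4\xi).
\end{align*}
The first three equations yield
\begin{gather*}
g_1=2\xi+\alpha,\qquad g_2=\xi^2+\alpha\xi+\beta,\\
g_3=\xi^3+\alpha\xi^2+(\tfrac12\alpha^2-\beta)\xi+\gamma .
\end{gather*}
The three terms which follow $2\chi$ in the fourth equation are then
\begin{gather*}
9\xi^4+10\alpha\xi^3+3\alpha^2\xi^2,\\
-9\xi^4-12\alpha\xi^3-(3\alpha^2+8\beta)\xi^2-2\alpha\beta\xi+\beta^2,\\
8\xi^4+10\alpha\xi^3+(6\alpha^2-8\beta)\xi^2
+(8\gamma+\alpha^3-2\alpha\beta)\xi+2\alpha\gamma .
\end{gather*}
Adding them, we obtain \eqref{eq.m8}.

Finally, the coefficient of $w^3$ equals $-P_5$. In it $\chi$ occurs only
through $\chi(S_4+g_1S_3)$, which contributes
$(12\xi+2g_1)\chi=(16\xi-P_1)\chi$. All the other terms are polynomials in
$\xi,g_1,g_2,g_3$, hence in $\xi,P_1,P_2,P_3$. This proves \eqref{eq.m8b}.

\end{document}
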